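\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bbb}{\mathbf{b}}
\newcommand{\Des}{\mathsf{Des}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\Poin}{\mathsf{Poin}}
\newcommand{\Chow}{\underline{\mathsf{H}}}
\newcommand{\Aug}{\mathsf{H}}
\newcommand{\rchi}{\overline{\chi}}
\newcommand{\exPsi}{\mathsf{ex}\Psi}
\newcommand{\exPsit}{\mathsf{ex}\widetilde{\Psi}}
\newcommand{\Dfn}[1]{\emph{\bfseries #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
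\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Chow polynomials, one maximal chain at a time]
{Chow and augmented Chow polynomials,\\ one maximal chain at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Stump's $\gamma$-positive expansions
of the Chow and augmented Chow polynomials of graded posets with an
$R$-labeling, and hence of matroids. We multiply out the definition and sort
the terms by maximal chains. The contribution of each chain is then a product
of factors $x$, $1+x$ and~$0$. The same computation recovers the known
extension to all graded posets and the relation to the Poincar\'e-extended
$\aaa\bbb$-index.
\end{abstract}

\maketitle

\section{Main results}
\label{sec:main}

The \Dfn{Chow polynomial} and the \Dfn{augmented Chow polynomial} of a
loopless matroid record the graded dimensions of its Chow ring~\cite{FY} and
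of its augmented Chow ring~\cite{BHMPW}. Both can be written in terms of
characteristic polynomials of intervals in the lattice of flats~\cite{FMSV}.
These expressions define polynomials $\Chow_P(x)$ and $\Aug_P(x)$ for every
finite graded poset~$P$~\cite{FMV}, see Definition~\ref{def:chow}.
Stump~\cite{Stump} found their $\gamma$-expansions when $P$ has an
$R$-labeling. The purpose of this note is to read these expansions off the
definition.

\medskip

All posets in this note are finite and graded, with a minimum~$\hat0$ and a
maximum~$\hat1$, and we write $[m]=\{1,\dots,m\}$. An \Dfn{$R$-labeling}
of~$P$ assigns an integer to each cover relation so that every interval has
exactly one maximal chain with weakly increasing labels. Let $P$ have
rank~$n$, and let $\lambda_1,\dots,\lambda_n$ be the labels along a maximal
chain~$\cF$, read upwards. A \Dfn{position} $i\in[n-1]$ is a \Dfn{descent}
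of~$\cF$ if $\lambda_i>\lambda_{i+1}$, and an \Dfn{ascent} otherwise. The set
of descents is denoted by $\Des(\cF)$ and its size by $\des(\cF)$. A set of
integers is \Dfn{isolated} if no two of its elements are consecutive.

\medskip

We give a new proof of the following two theorems.

\begin{theorem}[{\cite[Theorem~1.1]{Stump}}]
\label{thm:chow}
Let $P$ be a poset of rank $n\ge1$ with an $R$-labeling. Then
\[
  \Chow_P(x)=\sum_{\cF}x^{\des(\cF)}(1+x)^{n-1-2\des(\cF)}\,,
\]
summed over the maximal chains~$\cF$ whose descent set is isolated and
avoids~$1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{Stump}}]
\label{thm:aug}
Under the same assumptions,
\[
  \Aug_P(x)=\sum_{\cF}x^{\des(\cF)}(1+x)^{n-2\des(\cF)}\,,
\]
summed over the maximal chains~$\cF$ whose descent set is isolated.
\end{theorem}

Geometric lattices have $R$-labelings~\cite{Sta74}, so the theorems contain
the case of matroids.

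\begin{corollary}
Both expansions hold for every loopless matroid of positive rank and every
$R$-labeling of its lattice of flats. In particular, its Chow polynomial and
its augmented Chow polynomial are $\gamma$-positive.
\end{corollary}

The proof, given in Section~\ref{sec:proof}, has two steps. We write the
reduced characteristic polynomial as a sum over maximal chains in which an
ascent has weight~$x$ and a descent has weight~$-1$. We then insert this sum
into the definition of $\Chow_P(x)$ and apply the distributive law. Only the
definitions of the M\"obius function and of an $R$-labeling are used.
Section~\ref{sec:general} is not needed for the two theorems. There we remove
the labeling, and we recover the evaluations of the Poincar\'e-extended
$\aaa\bbb$-index from~\cite[Theorem~2.6]{Stump}.

\begin{remark}[Earlier proofs]
Stump shows that both polynomials are evaluations of the Poincar\'e-extended
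$\aaa\bbb$-index. He then applies a substitution formula for this index, which
Dorpalen-Barry--Maglione--Stump~\cite{DBMS} obtained through an
inclusion-exclusion argument. Hoster--Stump--Vecchi~\cite{HSV} later proved
the substitution formula for all graded posets by comparing two recursions.

A second route goes through flag vectors. For matroids, Liao~\cite{Liao}
independently obtained an equivariant form of the expansions. He expresses the
Feichtner--Yuzvinsky basis through the flag $f$-vector, passes to the flag
$h$-vector, and evaluates the resulting sums by double counting words in three
letters. Ferroni--Matherne--Vecchi~\cite[Theorem~4.25]{FMV} follow a similar
strategy for all graded posets, starting from their numerical canonical
decomposition. The Bj\"orner--Stanley theorem~\cite[Theorem~3.14.2]{EC1} then
translates the flag $h$-vector into descent sets. Descent formulas for more
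general building sets are given by Coron--Ferroni--Li~\cite{CFL}.

Each of the two routes first converts the Chow polynomial into another
invariant and then needs a separate identity to arrive at descent sets. The
proof below needs neither step.
\end{remark}

\begin{remark}[Sources of the ingredients]
Proposition~\ref{prop:chi} is a known consequence of the Bj\"orner--Stanley
theorem, which we prove from scratch. It is the poset analogue of the hook
expansion of Krob--Leclerc--Thibon~\cite{KLT}. Up to reversing coefficients,
our identity~\eqref{eq:double} is a specialization of the formula for the
extended $\aaa\bbb$-index in terms of peak-covering
sets~\cite[Corollary~2.12]{DBMS}, which refines a formula of
Stembridge~\cite[Proposition~2.2]{Stem}. In~\cite{DBMS} that formula appears
as a consequence of the main theorem. Our contribution is the observation
that~\eqref{eq:double} comes directly from the definition and already proves
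the expansions. Adjoining a new minimum to treat the augmented polynomial is a
device from~\cite{FMV}.
\end{remark}

\section{Peaks of maximal chains and the two expansions}
\label{sec:proof}

The \Dfn{M\"obius function} of a poset~$P$ is determined by $\mu(F,F)=1$ and
by $\sum_{F\le G\le H}\mu(F,G)=0$ for $F<H$. If $P$ has rank~$n\ge1$, its
\Dfn{characteristic polynomial} and its \Dfn{reduced characteristic
polynomial} are
\[
  \chi_P(x)=\sum_{F\in P}\mu(\hat0,F)\,x^{n-\rank(F)}
  \qquad\text{and}\qquad
  \rchi_P(x)=\frac{\chi_P(x)}{x-1}\,.
\]

\subsection{The two polynomials}

For a chain $\cC=\{\cC_1<\dots<\cC_{k+1}\}$ in~$P$ with $k\ge0$ and
$\cC_{k+1}=\hat1$, put
$\rchi_{P,\cC}(x)=\prod_{j=1}^{k}\rchi_{[\cC_j,\cC_{j+1}]}(x)$.

\begin{definition}[\cite{FMV}, see also~\cite{Stump}]
\label{def:chow}
With $\cC$ running through the chains that end in~$\hat1$, we set
\[
  \Chow_P(x)=\sum_{\cC\,:\,\cC_1=\hat0}\rchi_{P,\cC}(x)
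  \qquad\text{and}\qquad
  \Aug_P(x)=\sum_{\cC}x^{\rank(\cC_1)}\,\rchi_{P,\cC}(x)\,.
\]
\end{definition}

If $P$ is the lattice of flats of a loopless matroid, these are the Hilbert
series of its Chow ring and of its augmented Chow
ring~\cite[Theorems~1.3 and~1.4]{FMSV}. This identification is elementary, and
we recall the argument in Remark~\ref{rem:rings}.

\subsection{Expanding over maximal chains}

Fix an $R$-labeling of~$P$. It restricts to an $R$-labeling of every interval.
A \Dfn{peak} of a maximal chain~$\cF$ is a pair of positions $\{i-1,i\}$ such
that $i-1$ is an ascent and $i$ is a descent. We give each position~$i$ the
\Dfn{weight}
\[
  w_i(\cF)=\begin{cases}
    \phantom{-}x&\text{if $i$ is an ascent of $\cF$,}\\
    -1&\text{if $i$ is a descent of $\cF$.}
  \end{cases}
\]

\begin{proposition}
\label{prop:chi}
Let $P$ be a poset of rank $n\ge1$ with an $R$-labeling. Then
\[
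  \rchi_P(x)=\sum_{\cF}w_1(\cF)\cdots w_{n-1}(\cF)\,,
\]
summed over the maximal chains~$\cF$ without peaks.
\end{proposition}

We first show how the two theorems follow.

\begin{proof}[Proof of Theorem~\ref{thm:chow}]
Apply Proposition~\ref{prop:chi} to every factor in the definition of
$\Chow_P(x)$ and multiply out. A term of the result is indexed by a
chain~$\cC$ from $\hat0$ to~$\hat1$, together with a maximal chain without
peaks in each interval $[\cC_j,\cC_{j+1}]$. Join these pieces to a maximal
chain~$\cF$ of~$P$, and let $U\subseteq[n-1]$ be the set of ranks that $\cC$
skips. Then $\cC$ and the pieces can be recovered from $(\cF,U)$. The
positions interior to the pieces are the elements of~$U$, and consecutive
elements of~$U$ belong to the same piece. So the pieces have no peaks exactly
when $U$ contains no peak of~$\cF$ as a subset. This gives
\begin{equation}
\label{eq:double}
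  \Chow_P(x)=\sum_{\cF}\
  \sum_{\substack{U\subseteq[n-1]\\ U\text{ contains no peak of }\cF}}\
  \prod_{i\in U}w_i(\cF)\,,
\end{equation}
where $\cF$ runs through all maximal chains of~$P$.

Now fix~$\cF$. Its peaks are pairwise disjoint, since no position is both an
ascent and a descent. We may therefore choose $U$ independently on each peak
and on each remaining position. On a peak we take nothing, or only the ascent,
or only the descent. The inner sum in~\eqref{eq:double} is thus a product with
one factor
\begin{align*}
  1+x-1&=x&&\text{for each peak,}\\
  1+x&&&\text{for each ascent outside the peaks,}\\
  1-1&=0&&\text{for each descent outside the peaks.}
\end{align*}
The product vanishes unless every descent directly follows an ascent, that is,
unless $\Des(\cF)$ is isolated and avoids~$1$. In that case there are
$\des(\cF)$ peaks and $n-1-2\des(\cF)$ further ascents, and the product is
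$x^{\des(\cF)}(1+x)^{n-1-2\des(\cF)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aug}]
Let $P^+$ be $P$ with a new minimum~$\bot$ adjoined. We have
$\mu(\bot,\hat0)=-1$ and $\mu(\bot,F)=0$ for $F>\hat0$. Hence
$\rchi_{[\bot,F]}(x)=x^{\rank(F)}$ for $F\in P$, with the rank taken in~$P$,
and Definition~\ref{def:chow} gives
\begin{equation}
\label{eq:plus}
  \Aug_P(x)=\Chow_{P^+}(x)\,.
\end{equation}
Give the new cover relation a label smaller than all others. This yields an
$R$-labeling of~$P^+$, whose maximal chains are those of~$P$ with an ascent
put in front. Now apply Theorem~\ref{thm:chow} to~$P^+$, which has rank~$n+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chi}]
For $F\le G$, let $m(F,G)$ be $(-1)^{\rank(G)-\rank(F)}$ times the number of
maximal chains of $[F,G]$ with strictly decreasing labels. Continuing such a
chain of $[\hat0,G]$ by the unique weakly increasing chain of $[G,\hat1]$, we
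get
\[
  \sum_{G\in P}m(\hat0,G)\,x^{n-\rank(G)}=\sum_{(\cF,p)}(-1)^p\,x^{n-p}\,,
\]
where $\cF$ is a maximal chain of~$P$ and $0\le p\le n$ satisfies
$\lambda_1>\dots>\lambda_p$ and $\lambda_{p+1}\le\dots\le\lambda_n$. Such a
$p$ exists precisely when $\Des(\cF)=[d]$ for some $0\le d\le n-1$, that is,
when $\cF$ has no peak. The possible values are then $p=d$ and $p=d+1$, and
together they contribute $(x-1)(-1)^dx^{n-1-d}$. Therefore
\[
  \sum_{G\in P}m(\hat0,G)\,x^{n-\rank(G)}
  =(x-1)\sum_{\cF\text{ without peaks}}w_1(\cF)\cdots w_{n-1}(\cF)\,.
\]
This holds for every interval of positive rank in place of~$P$. At $x=1$ it is
the recursion defining the M\"obius function, and $m(F,F)=1$. So $m=\mu$, and
the left-hand side is $\chi_P(x)$.
\end{proof}

\begin{example}
The lattice of set partitions of a $4$-element set has rank~$3$ and $18$
maximal chains. The table sorts them by descent set and lists the terms
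of~\eqref{eq:double}.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|cccc|c}
$\Des(\cF)$ & chains & $U=\emptyset$ & $\{1\}$ & $\{2\}$ & $\{1,2\}$ & sum\\
\hline
$\emptyset$ & $1$ & $1$ & $x$  & $x$  & $x^2$    & $(1+x)^2$\\
$\{1\}$     & $5$ & $1$ & $-1$ & $x$  & $-x$     & $0$\\
$\{2\}$     & $6$ & $1$ & $x$  & $-1$ & excluded & $x$\\
$\{1,2\}$   & $6$ & $1$ & $-1$ & $-1$ & $1$      & $0$
\end{tabular}
\end{center}
Summing column by column, with multiplicities, gives the definition
\[
  \Chow_P(x)=18+(7x-11)+(6x-12)+(x^2-5x+6)\,.
\]
Summing row by row gives the expansion $(1+x)^2+6x=x^2+8x+1$.
\end{example}

\begin{remark}[From the rings to Definition~\ref{def:chow}]
\label{rem:rings}
Work in the incidence algebra of the lattice of flats, with zeta
function~$\zeta$. On an interval of rank~$r$, let $Z$ take the value~$x^r$ and
let $N$ take the value $\sum_{0<i<r}x^i$. Let $\rchi$ vanish on intervals of
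rank~$0$. Counting the Feichtner--Yuzvinsky monomial bases of the two rings
(see~\cite{FY} and~\cite[Section~1]{Liao}) shows that their Hilbert series are
the values at $[\hat0,\hat1]$ of
\[
  (1-N)^{-1}\zeta
  \qquad\text{and}\qquad
  \zeta+(N+Z-1)(1-N)^{-1}\zeta=Z(1-N)^{-1}\zeta\,.
\]
From $\zeta\chi=Z$ we get $\zeta(1-\rchi)=1-N$, so
$(1-N)^{-1}\zeta=\sum_{k\ge0}\rchi^{\,k}$. The two values are therefore the
two sums in Definition~\ref{def:chow}.
\end{remark}

\section{General graded posets and the extended
\texorpdfstring{$\aaa\bbb$}{ab}-index}
\label{sec:general}

We now carry the computation over to posets without a labeling, and then
relate it to the invariant used in~\cite{Stump}. In this section, $P$ is any
poset of rank $n\ge1$.

\subsection{Removing the labeling}

For $S\subseteq[n-1]$, let $\alpha_P(S)$ count the chains from $\hat0$
to~$\hat1$ whose intermediate ranks form the set~$S$. The \Dfn{flag
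$h$-vector}~$\beta_P$ is defined by $\alpha_P(S)=\sum_{T\subseteq S}\beta_P(T)$.

\begin{theorem}[{\cite[Theorem~4.25]{FMV}, see also~\cite{HSV}}]
\label{thm:flag}
With $T$ running through the isolated subsets of~$[n-1]$, we have
\begin{align*}
  \Chow_P(x)&=\sum_{T\,:\,1\notin T}\beta_P(T)\,x^{\#T}(1+x)^{n-1-2\#T}\,,\\
  \Aug_P(x)&=\sum_{T}\beta_P(T)\,x^{\#T}(1+x)^{n-2\#T}\,.
\end{align*}
\end{theorem}

\begin{proof}
Peaks and weights depend only on the descent set, so they make sense for any
$T\subseteq[n-1]$. We check that~\eqref{eq:double} remains true when the sum
over maximal chains is replaced by a sum over sets~$T$ with multiplicities
$\beta_P(T)$.

Hall's theorem~\cite[Proposition~3.8.5]{EC1} states that $\mu(F,G)$ is the sum
of $(-1)^{\text{length}}$ over the chains from $F$ to~$G$. For
$0\le d\le n-1$, the coefficient of $x^{n-1-d}$ in $\rchi_P(x)$ is therefore
\[
  \sum_{\rank(F)\le d}\mu(\hat0,F)
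  =\sum_{S\subseteq[d]}(-1)^{\#S}\alpha_P(S)=(-1)^d\beta_P([d])\,.
\]
This replaces Proposition~\ref{prop:chi}. The joining of chains is replaced by
the standard product rule (compare~\cite{ER})
\[
  \sum_{\cC}\prod_j\beta_{[\cC_j,\cC_{j+1}]}(D_j)
  =\sum_{T\,:\,T\cap U=D}\beta_P(T)
  \qquad\text{for }D\subseteq U\subseteq[n-1]\,.
\]
Here $\cC$ runs through the chains from $\hat0$ to~$\hat1$ that skip exactly
the ranks in~$U$, and $D_j$ is the part of~$D$ between the ranks of $\cC_j$
and~$\cC_{j+1}$, shifted down by $\rank(\cC_j)$. The rule follows by
inclusion-exclusion, because for every $E\subseteq U$, summing either side
over $D\subseteq E$ gives $\alpha_P\big(E\cup([n-1]\setminus U)\big)$.

For $D=T\cap U$, all the sets $D_j$ are initial segments exactly when $U$
contains no peak of~$T$. Multiplying out Definition~\ref{def:chow} thus gives
\[
  \Chow_P(x)=\sum_{T\subseteq[n-1]}\beta_P(T)
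  \sum_{\substack{U\subseteq[n-1]\\ U\text{ contains no peak of }T}}\
  \prod_{i\in U}w_i(T)\,,
\]
and the inner sum was evaluated in the proof of Theorem~\ref{thm:chow}. The
second formula follows from the first by~\eqref{eq:plus}, whose proof used no
labeling, since $\beta_{P^+}(\{i+1: i\in T\})=\beta_P(T)$.
\end{proof}

\subsection{Evaluating the extended \texorpdfstring{$\aaa\bbb$}{ab}-index}

An interval~$I$ of rank~$r$ has the \Dfn{Poincar\'e polynomial}
$\Poin_I(y)=(-y)^r\chi_I(-1/y)$. Let $\aaa$ and~$\bbb$ be noncommuting
variables. The \Dfn{Poincar\'e-extended $\aaa\bbb$-index} of~\cite{DBMS} is
\[
  \exPsi_P(y,\aaa,\bbb)
  =\sum_{\cC}\Big(\prod_{j=1}^k\Poin_{[\cC_j,\cC_{j+1}]}(y)\Big)\,
   v_0\cdots v_{n-1}\,,
\]
summed over the chains $\cC=\{\cC_1<\dots<\cC_{k+1}=\hat1\}$, where
$v_i=\bbb$ if $\cC$ has an element of rank~$i$ and $v_i=\aaa-\bbb$ otherwise.
Deleting the first letter of each monomial gives $\exPsit_P(y,\aaa,\bbb)$.

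\begin{corollary}[{\cite[Theorem~2.6]{Stump}}]
We have
\[
  \exPsi_P(-x,1,x)=(1-x)^n\,\Aug_P(x)
  \quad\text{and}\quad
  \exPsit_P(-x,1,x)=(1-x)^n\,\Chow_P(x)\,.
\]
\end{corollary}

\begin{proof}
We argue as in~\cite{Stump}. An interval~$I$ of rank $r\ge1$ satisfies
$\Poin_I(-x)=(1-x)\,x^{r-1}\rchi_I(1/x)$, and $v_0\cdots v_{n-1}$ evaluates to
$x^k(1-x)^{n-k}$. So the summand of~$\cC$ evaluates to
$(1-x)^nx^{n-\rank(\cC_1)}\rchi_{P,\cC}(1/x)$. Deleting first letters
annihilates this summand if $\cC_1\ne\hat0$, and divides its value by~$x$
otherwise. The two left-hand sides are therefore $(1-x)^nx^n\Aug_P(1/x)$ and
$(1-x)^nx^{n-1}\Chow_P(1/x)$. Finally, $x^n\Aug_P(1/x)=\Aug_P(x)$ and
$x^{n-1}\Chow_P(1/x)=\Chow_P(x)$ by Theorem~\ref{thm:flag}.
\end{proof}

\begin{remark}[The substitution formula]
With other weights, the argument of Section~\ref{sec:proof} also proves the
formula~\cite[Corollary~2.9]{DBMS} on which the original proof rests. Let $P$
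have an $R$-labeling. Proposition~\ref{prop:chi} says that
$\Poin_I(y)=(1+y)\sum_\cF y^{\des(\cF)}$, summed over the maximal chains
of~$I$ without peaks. Insert this into the definition of $\exPsi_P$, fill
$[\hat0,\cC_1]$ with its increasing chain, and regard $0$ as an additional
ascent. We obtain a sum over pairs $(\cF,U)$ in which
$U\subseteq\{0,\dots,n-1\}$ contains no peak of~$\cF$. A position outside~$U$
now has weight $(1+y)\bbb$, an ascent in~$U$ has weight $\aaa-\bbb$, and a
descent in~$U$ has weight $y(\aaa-\bbb)$. For fixed~$\cF$ the sum factors as
before, in the order of the positions. Outside the peaks, an ascent gives
$\aaa+y\bbb$ and a descent gives $\bbb+y\aaa$. A peak gives
\[
  (\aaa+y\bbb)(\bbb+y\aaa)-y(\aaa-\bbb)^2=(1+y)(\aaa\bbb+y\,\bbb\aaa)\,.
\]
These are the three replacement rules of the substitution~$\omega$
in~\cite{DBMS}.
\end{remark}

\end{document}
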